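# Euler's equation from the magnetic N-body Schrödinger equation without well-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two-dimensional Euler equation from the von Neumann equation for $N$ particles with Coulomb interaction in a strong magnetic field. The known derivation requires a Hölder vorticity, a vanishing Planck constant and a vanishing initial modulated energy. We prove convergence for bounded vorticities at fixed Planck constant, assuming only bounded energy and second moment per particle and weak convergence of the initial two-particle density. For fermions, the energy may grow up to a logarithmic factor below a level at which the limit fails. The main tool is a weak–strong stability theorem for nonnegative measure solutions of Euler's equation that uses no energy inequality. For well-prepared data we obtain a rate that is uniform in the Planck constant.

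## 1. Introduction

### 1.1 Setting

Write $z^\perp=(-z_2,z_1)$, $V(z)=-\frac1{2\pi}\log|z|$ and $K=-\nabla^\perp V=z^\perp/(2\pi|z|^2)$. For $N\ge2$, $0<\varepsilon\le1/8$, $\hbar>0$ and $0\le\kappa\le1$, consider on $L^2(\mathbb R^{2N})$ the Hamiltonian
$$
H=\frac12\sum_j\Big|-\mathrm i\hbar\nabla_j+\frac{x_j^\perp}{2\varepsilon}\Big|^2+\frac\kappa2\sum_j|x_j|^2+\frac1{N\varepsilon}\sum_{i<j}V(x_i-x_j).
$$
It is essentially self-adjoint on $C_c^\infty$ (Lemma 8).

A *state* is a density operator $\Gamma$ that commutes with permutations of the particles. It is *fermionic* if its range consists of antisymmetric functions. Let $\Gamma(t)=e^{-\mathrm itH/\hbar}\Gamma e^{\mathrm itH/\hbar}$ and $\langle B\rangle_t=\operatorname{tr}(B\Gamma(t))$. We write $\rho_N(t,X)$ for the position density, $\rho_{N:n}(t)$ for its marginals, and $\mu_X=\frac1N\sum_j\delta_{x_j}$.

Set $\ell^2=\hbar\varepsilon$, $p_j=-\mathrm i\ell^2\nabla_j+\frac12x_j^\perp$, and
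$$
\mathcal K=\frac1{2\varepsilon N}\sum_j|p_j|^2,\qquad \mathcal W=\frac1{N^2}\sum_{i<j}V(x_i-x_j),\qquad \mathcal I=\frac1N\sum_j|x_j|^2 .
$$
The energy per particle is $\mathsf h=\frac\varepsilon NH=\mathcal K+\mathcal W+\frac{\kappa\varepsilon}2\mathcal I$. Define $\mathcal W_+$ like $\mathcal W$, with $\max(V,0)$ in place of $V$. We always assume that
$$
E:=1+\langle\mathcal K+\mathcal W_++\mathcal I\rangle_0<\infty .
$$
The components of $p_j$ satisfy $[p_j^1,p_j^2]=-\mathrm i\ell^2$. Hence $|p_j|^2\ge\ell^2$ and $\mathcal K\ge\hbar/2$. In these units the gap between Landau levels is $\hbar$.

The limit equation is
$$
\partial_t\omega+\operatorname{div}(u\omega)=0,\qquad u=K*\omega .
$$
Throughout, $\omega_0$ is a probability density with $\omega_0\le M$, and $\omega_t$ is the Yudovich solution [25]. It is a probability density bounded by $M$, and it is continuous in time with values in $L^q$ for $1\le q<\infty$. Also $\|u\|_\infty+\|\nabla u\|_2+\|\nabla u\|_8\le C(M)$.

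### 1.2 Previous results

Ben Porat [2] proved that $\rho_{N:1}(t)\rightharpoonup\omega_t$ as $N^{-1}+\varepsilon+\hbar\to0$. He assumes that $\kappa=1$, that the vorticity is Hölder continuous and compactly supported, and that the initial modulated energy tends to zero. The last condition forces $\langle\mathcal K\rangle_0\to0$, so it cannot hold at fixed $\hbar$. The method is that of Brenier [7], Serfaty [24] and Golse–Paul [11]. The classical counterpart is due to Han-Kwan and Iacobelli [13]. To my knowledge, [2] remains the best result for this $N$-body problem. The closest other results are the following.

- Périce and Rougerie [19] treat bounded energy and a Landau gap of order one, which here means $\hbar\asymp1$ and $N\asymp\varepsilon^{-1}$. They obtain a rate, but start from the fermionic Hartree equation, and their convergence theorem needs potentials in $W^{9,\infty}$.
- For the Vlasov–Poisson equation with bounded energy, subsequences converge to weak Euler solutions under $L^\infty$ conditions on the distribution function [12, 22, 17].
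- Yudovich solutions have been derived, for well-prepared data, from point vortices [21] and from the quasineutral Vlasov–Poisson equation [5].
- The recent papers [3, 4] allow nonuniform magnetic fields in other scalings. They also use modulated energies.

### 1.3 New results

Let $\mathcal P$ be the set of probability measures on $\mathbb R^2$, and write $\mu(\varphi)=\int\varphi\,d\mu$. Define
$$
\|\varphi\|_*=\max_{0\le k\le2}\|\nabla^k\varphi\|_\infty,\qquad d(\mu,\nu)=\sup_{\|\varphi\|_*\le1}(\mu-\nu)(\varphi),
$$
using the operator norm for Hessians. By mollification, the supremum is the same over $C_b^\infty$, $C_b^2$ or $W^{2,\infty}$. Mollification also shows that the bounded Lipschitz distance lies between $d$ and $C\sqrt d$. Thus $d\le2$ is a complete metric for weak convergence.

**Theorem 1 (general data).** Consider a sequence of parameters and states with
$$
N\to\infty,\qquad\varepsilon\to0,\qquad\sup\langle\mathcal I\rangle_0<\infty,\qquad\rho_{N:2}(0)\rightharpoonup\omega_0^{\otimes2}.
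$$
Assume one of the following:

**(A)** $E^5=o(\hbar^4|\log\varepsilon|)$;

**(B)** the states are fermionic, $\varepsilon E\to0$, and $E=o\big(\hbar\sqrt{N/\log N}\big)$.

Then, for every $T<\infty$,
$$
\sup_{0\le t\le T}\langle d(\mu_X,\omega_t)\rangle_t\to0 .
$$
In particular, $\rho_{N:n}(t)\rightharpoonup\omega_t^{\otimes n}$ for all $n$ and $t$.

Condition (A) holds whenever **$\hbar$ is fixed and $E$ is bounded**. No relation between $N$ and $\varepsilon$ is needed, the statistics are arbitrary, and the modulated energy need not be small.

For the second result, let $\Delta$ be the diagonal of $\mathbb R^2\times\mathbb R^2$ and set
$$
H_\varphi(x,y)=\tfrac12\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,\mathbf 1_{x\ne y},\qquad Q_\varphi(\mu)=\iint H_\varphi\,d\mu\,d\mu .
$$
Note that $|H_\varphi|\le\|\varphi\|_*$. A continuous curve $\mu:[0,T]\to\mathcal P$ is a *generalized solution* if, for all $\varphi\in C_b^2$ and $s<t$,
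$$
\Big|\mu_t(\varphi)-\mu_s(\varphi)-\int_s^tQ_\varphi(\mu_\tau)\,d\tau\Big|\le\|\varphi\|_*\int_s^t\mu_\tau^{\otimes2}(\Delta)\,d\tau. \tag{1.1}
$$
This is the weak formulation of Delort [9] and Schochet [23], with a defect allowed at atoms in the spirit of Poupaud [20]. The energy need not be finite.

**Theorem 2 (weak–strong stability).** Every generalized solution satisfies
$$
d(\mu_t,\omega_t)\le C\,d(\mu_0,\omega_0)^{\exp(-Ct)},\qquad C=C(M).
$$
In particular, $\omega$ is the only generalized solution with initial value $\omega_0$.

Empirical measures of identical point vortices satisfy (1.1). Theorem 2 therefore gives their mean-field limit from weak convergence of the initial data alone. It needs neither the energy assumption of [21, 24] nor the multiscale assumption of [18].

For the third result, define
$$
\mathcal F(X,\nu)=\frac12\iint_{x\ne y}V(x-y)\,d(\mu_X-\nu)^{\otimes2},\qquad
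\mathcal E(t)=\Big\langle\mathcal K+\frac{\kappa\varepsilon}2\mathcal I+\mathcal F(X,\omega_t)\Big\rangle_t .
$$

**Theorem 3 (a rate for well-prepared data).** Suppose $\omega_0$ has finite second moment. For all $N,\varepsilon,\hbar,\kappa$, all states with $E<\infty$, and all $t\ge0$,
$$
\min\{1,|\mathcal E(t)|\}\le C\big(|\mathcal E(0)|+\varepsilon+N^{-1/3}\big)^{\exp(-Ct)},\qquad C=C(M).
$$
If the right side tends to zero, then $\rho_{N:n}(t)\rightharpoonup\omega_t^{\otimes n}$ for all $n$.

Under the hypotheses of [2], the functional used there equals $\mathcal E(t)-\langle u(t,x_1)\cdot p_1\rangle_t+O(\varepsilon)$. By (6.1) and (6.3) below, it tends to zero exactly when $\mathcal E(t)$ does. So Theorem 3 contains the main theorem of [2], extends it to bounded vorticities such as vortex patches, and removes the need for confinement.

Theorem 1 gives no rate. Ill-prepared data with $\hbar\to0$ faster than (A) or (B) permits are not covered.

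## 2. Proof of Theorem 2

In this section constants depend only on $M$, and $0<\delta\le1/2$. Every probability density $\nu\le M$ satisfies
$$
\int\frac{\nu(y)\,dy}{|x-y|}\le C,\qquad\int_{|x-y|>\delta}\frac{\nu(y)\,dy}{|x-y|^2}\le C|\log\delta| . \tag{2.1}
$$

The metric $d$ controls the *square* of a transport distance, and this lets it control the quadratic term of the equation. The first lemma is a truncated form of Rio's inequality; see [6] for the sharp untruncated form. We prove it with the double envelope of Lasry and Lions [14].

**Lemma 4.** Any $\mu,\nu\in\mathcal P$ have a coupling $\pi$ with $\int\min(|x-x'|^2,1)\,d\pi\le4d(\mu,\nu)$.

*Proof.* By Kantorovich duality, it suffices to show $\mu(f)-\nu(g)\le4d(\mu,\nu)$ for bounded continuous $f,g$ with $f(x)-g(y)\le\min(|x-y|^2,1)$. Subtract a common constant so that $\inf g=0$. Then $f\le1$, so we may replace $g$ by $\min(g,1)$. Set
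$$
g_1(z)=\inf_y\{g(y)+|z-y|^2\},\qquad\varphi(x)=\sup_z\{g_1(z)-2|x-z|^2\}.
$$
Then $\max(f,0)\le g_1\le\varphi\le g\le1$.

The function $\varphi+2|x|^2$ is convex. Since $g_1-|z|^2$ is concave,
$$
\varphi(x)-2|x|^2=\sup_z\{g_1(z)-|z|^2-|z-2x|^2\}
$$
is a partial supremum of a jointly concave function, so it is concave. Thus $\|\nabla^2\varphi\|_\infty\le4$. As $\varphi\ge0$, this gives $|\nabla\varphi|^2\le8\varphi\le8$. Hence $\|\varphi\|_*\le4$, and $\mu(f)-\nu(g)\le(\mu-\nu)(\varphi)\le4d(\mu,\nu)$. ∎

**Lemma 5.** If $\mu\in\mathcal P$, $\nu\le M$ is a probability density, and $\varphi\in C_b^2$ has $\|\varphi\|_*\le1$, then
$$
|Q_\varphi(\mu-\nu)|+\mu^{\otimes2}(\Delta)\le C|\log\delta|\,\big(d(\mu,\nu)+\delta^2\big).
$$

*Proof.* Let $(x,x')$ and $(y,y')$ be independent with the law $\pi$ of Lemma 4, where $x',y'$ have law $\nu$. Put $a=|x-x'|$, $b=|y-y'|$ and $R=|x'-y'|$. Then $Q_\varphi(\mu-\nu)$ is the expectation of
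$$
\square=H_\varphi(x,y)-H_\varphi(x',y)-H_\varphi(x,y')+H_\varphi(x',y').
$$
We always have $|\square|\le4$. Off the diagonal, $|\nabla_x\nabla_yH_\varphi|\le C|x-y|^{-2}$, because this mixed derivative involves at most two derivatives of $\varphi$.

If $\max(a,b)<R/4$, the segments $[x,x']$ and $[y,y']$ are at distance at least $R/2$. Then $x\ne y$ and $|\square|\le Cab/R^2$. In all cases, therefore,
$$
|\square|+\mathbf 1_{x=y}\le C\min(1,a^2/R^2)+C\min(1,b^2/R^2).
$$
Integrate the first term on the right in $y'$, separating $R\le\delta$ from $R>\delta$. By (2.1) the result is at most $C\delta^2+C|\log\delta|\min(a^2,1)$. Now integrate in $(x,x')$ and use Lemma 4. The second term is symmetric. ∎

Fix a smooth radial probability density $\chi$ supported in the unit ball, and let $\chi_\delta=\delta^{-2}\chi(\cdot/\delta)$. Set
$$
\nu_t=\chi_\delta*\omega_t,\qquad w=K*\nu=\chi_\delta*u,\qquad e_\delta=\chi_\delta*(u\omega)-w\nu .
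$$
Then $d(\nu_t,\omega_t)\le\delta^2$. Since $|\nabla(K*\chi_\delta)(z)|\le C(|z|+\delta)^{-2}$, we have $\|\nabla w\|_\infty\le C|\log\delta|$.

Following Constantin–E–Titi [8], write
$$
\sigma:=\chi_\delta*(u\otimes u)-w\otimes w=\frac12\iint\chi_\delta(y)\chi_\delta(y')\big(u(\cdot-y)-u(\cdot-y')\big)^{\otimes2}dy\,dy' .
$$
Then $\|\sigma\|_1\le C\delta^2\|\nabla u\|_2^2$. The identity $\omega u^\perp=\operatorname{div}(u\otimes u)-\frac12\nabla|u|^2$ gives $e_\delta^\perp=\operatorname{div}\sigma-\frac12\nabla\operatorname{tr}\sigma$. Hence
$$
\Big|\frac d{dt}\nu_t(\varphi)-Q_\varphi(\nu_t)\Big|=\Big|\int e_\delta\cdot\nabla\varphi\Big|=\Big|\int\sigma:\nabla\nabla^\perp\varphi\Big|\le C\delta^2\|\varphi\|_* . \tag{2.2}
$$

Convolution of two vector fields will include their scalar product. Define $B[\nu,\varphi]=K*(\nu\nabla\varphi)$ and
$$
\mathcal L_t\varphi(x)=2\int H_\varphi(x,y)\nu_t(y)\,dy=w\cdot\nabla\varphi-B[\nu_t,\varphi].
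$$
Expanding the quadratic form gives
$$
Q_\varphi(\mu)-Q_\varphi(\nu_t)=(\mu-\nu_t)(\mathcal L_t\varphi)+Q_\varphi(\mu-\nu_t). \tag{2.3}
$$

**Lemma 6.** Given $\varphi_t\in C_b^\infty$, the backward equation $\partial_\tau\varphi+\mathcal L_\tau\varphi=0$ has a solution that lies in $C^1([0,t];C_b^k)$ for every $k$. It satisfies
$$
\|\varphi_\tau\|_*\le C\delta^{-C(t-\tau)}\|\varphi_t\|_* .
$$

*Proof.* Since $K=-\nabla^\perp V$,
$$
\nabla B[\nu,\varphi]=-\nabla V*(\nabla^\perp\nu\cdot\nabla\varphi). \tag{2.4}
$$
All spatial derivatives of $\nu_\tau$ are continuous in time with values in $L^1\cap L^\infty$. So $B[\nu_\tau,\cdot]$ is a continuous family of bounded operators on $C_b^k$, for each $k\ge1$. Picard iteration along the smooth flow of $w$ gives the solution.

By Grönwall's inequality along that flow, it remains to prove
$$
\|\partial^\alpha\mathcal L\varphi-w\cdot\nabla\partial^\alpha\varphi\|_\infty\le C|\log\delta|\qquad\text{for }|\alpha|\le2,\ \|\varphi\|_*\le1. \tag{2.5}
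$$
For $\alpha=0$ this follows from (2.1).

For $|\alpha|=1,2$, fix $x_0$ and put $\tilde\varphi(y)=\varphi(y)-\nabla\varphi(x_0)\cdot y$. Then $|\nabla\tilde\varphi(y)|\le|y-x_0|$. At $x_0$, the expression in (2.5) equals $-\partial^\alpha B[\nu,\tilde\varphi](x_0)$, plus two terms of the form $\partial_aw\cdot\nabla\partial_b\varphi$ when $|\alpha|=2$. Those two terms are $O(|\log\delta|)$.

Let $\zeta$ be a smooth cutoff at scale $\delta$, equal to $1$ on $\{|y-x_0|\le\delta\}$ and supported in $\{|y-x_0|\le2\delta\}$. For the far part we differentiate the kernel:
$$
|\partial^\alpha B[(1-\zeta)\nu,\tilde\varphi](x_0)|\le C\int_{|y-x_0|>\delta}|y-x_0|^{-|\alpha|}\nu(y)\,dy\le C|\log\delta| .
$$
For the near part we use (2.4). The function $\nabla^\perp(\zeta\nu)\cdot\nabla\tilde\varphi$ is supported in $\{|y-x_0|\le2\delta\}$, is bounded by $C$, and has gradient bounded by $C/\delta$. Since $\int_{|z|\le2\delta}|\nabla V|\le C\delta$, we get $|\partial^\alpha B[\zeta\nu,\tilde\varphi](x_0)|\le C$. ∎

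**Lemma 7.** Let $A\ge1$ and $Z\ge0$. Suppose $Z(t)\le A\theta^{-A(t-s)}(Z(s)+\theta)$ for all $s\le t$ and $0<\theta\le1/4$. Then $Y=\min(1,Z)$ satisfies $Y(t)\le9A^2\,Y(0)^{\exp(-2At)}$.

*Proof.* For $t-s\le1/(2A)$ we have $Y(t)\le3A\,Y(s)^{1-A(t-s)}$. To see this, take $\theta=Y(s)/4$ if $0<Y(s)<1$, and let $\theta\to0$ if $Y(s)=0$; the case $Y(s)=1$ is trivial. Now iterate, with a first step of length at most $1/(2A)$ and then steps of length exactly $1/(2A)$. The prefactor never exceeds $9A^2$. For the exponent, use $1-x\ge e^{-2x}$ on $[0,1/2]$. ∎

*Proof of Theorem 2.* By Riemann sums in time, (1.1) and (2.2) extend to test functions in $C^1([s,t];C_b^2)$, with the usual extra term containing $\partial_\tau\varphi$. Use the solution of Lemma 6. The linear term in (2.3) cancels, which leaves
$$
(\mu_t-\nu_t)(\varphi_t)\le(\mu_s-\nu_s)(\varphi_s)+\int_s^t\Big[|Q_{\varphi_\tau}(\mu_\tau-\nu_\tau)|+\|\varphi_\tau\|_*\big(\mu_\tau^{\otimes2}(\Delta)+C\delta^2\big)\Big]d\tau .
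$$
Put $z(t)=d(\mu_t,\nu_t)+\delta^2$ and $\lambda=C|\log\delta|$. Apply Lemmas 5 and 6, and take the supremum over $\|\varphi_t\|_*\le1$:
$$
z(t)\le Ce^{\lambda(t-s)}z(s)+\lambda\int_s^te^{\lambda(t-\tau)}z(\tau)\,d\tau .
$$
Hence $z(t)\le Ce^{2\lambda(t-s)}z(s)$, and so
$$
d(\mu_t,\omega_t)\le C\delta^{-C(t-s)}\big(d(\mu_s,\omega_s)+\delta^2\big).
$$
Lemma 7 with $\theta=\delta^2$ finishes the proof. ∎

## 3. Estimates for the N-body dynamics

Regard $\Psi(t)=e^{-\mathrm itH/\hbar}\sqrt\Gamma$, through its integral kernel, as an $L^2$ function of $X$ with values in an auxiliary Hilbert space. All operators act on $X$. Then
$$
\mathrm i\ell^2\partial_t\Psi=N\mathsf h\Psi,\qquad\rho_N=|\Psi|^2,\qquad\langle B\rangle_t=\langle\Psi,B\Psi\rangle .
$$
Expectations are invariant under relabelling of the particles. For a fermionic state, $\Psi$ is antisymmetric in $X$. Unmarked norms are $L^2$ norms, and inner products are antilinear in the first argument.

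**Lemma 8.** The operator $\mathsf h$ is essentially self-adjoint on $C_c^\infty$. There is a self-adjoint operator $\mathsf g$ with core $C_c^\infty$, commuting with the dynamics and with permutations, such that
$$
C^{-1}\mathsf g\le\mathcal K+\mathcal W_++\mathcal I\le C\mathsf g,\qquad\|\mathcal K\phi\|+\|(\mathcal W_++\mathcal I)\phi\|\le C\|\mathsf g\phi\| . \tag{3.1}
$$
Moreover $\langle\mathcal I\rangle_t\le C(\langle\mathcal I\rangle_0+\varepsilon E)$. The constants are absolute.

*Proof.* Up to a factor, simultaneous rotations are generated by
$$
\mathsf L=\frac{2\mathrm i\ell^2}N\sum_jx_j^\perp\cdot\nabla_j=\mathcal I-\frac2N\sum_jx_j^\perp\cdot p_j .
$$
By Cauchy–Schwarz,
$$
\pm(\mathsf L-\mathcal I)\le\tfrac12\mathcal I+4\varepsilon\mathcal K. \tag{3.2}
$$
Set $\mathsf g=\mathsf h+\mathsf L=\tilde{\mathcal K}+\tilde U$, where $\tilde p_j=p_j-2\varepsilon x_j^\perp$ and
$$
\tilde{\mathcal K}=\frac1{2\varepsilon N}\sum_j|\tilde p_j|^2,\qquad\tilde U=\mathcal W+\Big(1-2\varepsilon+\frac{\kappa\varepsilon}2\Big)\mathcal I .
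$$
Since $0\le\mathcal W_+-\mathcal W\le\mathcal I/(4\pi)$, we have $\mathcal W_++\frac12\mathcal I\le\tilde U\le\mathcal W_++\mathcal I$. Also $\mathcal K\le2\tilde{\mathcal K}+4\varepsilon\mathcal I$ and $\tilde{\mathcal K}\le2\mathcal K+4\varepsilon\mathcal I$. This proves the form bounds in (3.1).

A Schrödinger operator with smooth vector potential and nonnegative $L^2_{\rm loc}$ scalar potential has $C_c^\infty$ as an operator core and as a core for its maximal form [15]. This applies to $\mathsf g$.

The eigenprojections of $\mathsf L$ preserve $C_c^\infty$ and commute with $\mathsf g$. By (3.2), $C\mathsf g\ge|\lambda|$ on the eigenspace $\mathsf L=\lambda$. Therefore $\|\mathsf L\phi\|\le C\|\mathsf g\phi\|$. It follows that $\mathsf h=\mathsf g-\mathsf L$ is essentially self-adjoint on $D(\mathsf g)$, and hence on $C_c^\infty$. Both $\mathsf g$ and $\mathsf L$ are conserved, and (3.2) then gives the bound on $\langle\mathcal I\rangle_t$.

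The function $\mathcal W$ is superharmonic, so the distributional Laplacian of $\tilde U$ is at most $4$. For $\phi\in C_c^\infty$ this gives
$$
2\operatorname{Re}\langle\tilde{\mathcal K}\phi,\tilde U\phi\rangle=\frac1{2\varepsilon N}\int\tilde U\Big(2\sum_j|\tilde p_j\phi|^2-\ell^4\Delta_X|\phi|^2\Big)\ge-\hbar^2\|\phi\|^2 .
$$
Since $C\mathsf g\ge\hbar$, we get $\|\tilde U\phi\|^2\le\|\mathsf g\phi\|^2+\hbar^2\|\phi\|^2\le C\|\mathsf g\phi\|^2$. Finally, $\mathcal K=\mathsf g-\mathsf L-\mathcal W-\frac{\kappa\varepsilon}2\mathcal I$ gives the bound on $\|\mathcal K\phi\|$. ∎

**Lemma 9.** Let $i\ne j$, $a\in\mathbb R^2$ and $y=x_i-x_j-a$. Suppose $\phi,p_j\phi\in L^2$.

(a) For $0<\eta\le\infty$,
$$
\int\frac{|\phi|^2}{|y|}\le\frac2\eta\|\phi\|^2+\frac2{\ell^2}\|\mathbf 1_{|y|<\eta}\phi\|\,\|p_j\phi\| .
$$

(b) If $i\le n<j$, $N\ge2n$, and $\phi$ is antisymmetric in $x_{n+1},\dots,x_N$, then
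$$
\int\frac{|\phi|^2}{|y|}\le C\sqrt{\frac{\log N}N}\;\frac{\|\phi\|\,\|p_j\phi\|}{\ell^2}.
$$

*Proof.* (a) The field $\frac y{|y|}(1-|y|/\eta)_+$ has divergence $(|y|^{-1}-2/\eta)\mathbf 1_{|y|<\eta}$. Integrate by parts in $x_j$ against $|\phi|^2$, and use the diamagnetic inequality $\ell^2|\nabla_j|\phi||\le|p_j\phi|$.

(b) Freeze $x_1,\dots,x_n$. By homogeneity and Cauchy–Schwarz, it suffices to treat a normalized function of the remaining variables. Let $\rho$ be the probability density of $y$, and let $\tau=\ell^{-2}\|p_j\phi\|$.

The magnetic Lieb–Thirring inequality [16, Ch. 4] states that $(N-n)\|\rho\|_2^2\le C\tau^2$, with an absolute constant. The diamagnetic inequality gives $\|\nabla\sqrt\rho\|_2\le\tau$, so $\|\rho\|_4\le C\tau^{3/2}$ by Gagliardo–Nirenberg. Split the integral at the radii $a_1=1/(N\tau)$ and $a_2=\sqrt N/\tau$:
$$
\int\frac\rho{|y|}\le Ca_1^{1/2}\|\rho\|_4+C\sqrt{\log(a_2/a_1)}\,\|\rho\|_2+\frac1{a_2}\le C\tau\sqrt{\frac{\log N}N}.\qquad∎
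$$

## 4. The density almost solves the point-vortex Liouville equation

Let $F(\mu)=f(\mu(\varphi_1),\dots,\mu(\varphi_m))$, where $f$ is a polynomial and each $\varphi_a$ is a finite linear combination of functions $e^{\mathrm ik\cdot x}$. Set
$$
\mathcal AF(\mu)=\sum_a\partial_af(\mu(\varphi_1),\dots,\mu(\varphi_m))\,Q_{\varphi_a}(\mu).
$$
Both $F$ and $\mathcal AF$ are bounded on $\mathcal P$.

**Proposition 10.** Under the hypotheses of Theorem 1,
$$
\sup_{t\le T}\Big|\langle F(\mu_X)\rangle_t-\langle F(\mu_X)\rangle_0-\int_0^t\langle\mathcal AF(\mu_X)\rangle_s\,ds\Big|\to0 .
$$

*Proof.* Put $r=\sqrt{\varepsilon E}$ and $G=r^2/\ell^2=E/\hbar\ge1/2$. Condition (A) reads $G^4E=o(|\log\varepsilon|)$. So $r\to0$ in both cases, and we may assume $r\le1$.

**Step 1: reductions.** Let $\Phi(t)=\mathbf 1(\mathsf g\le\Lambda E)\Psi(t)$. It solves the same equation as $\Psi$ and has the same symmetries. By (3.1), $\|\Psi-\Phi\|^2\le C/\Lambda$. Since $F$ and $\mathcal AF$ are bounded, it suffices to prove the claim with $\Phi$ in place of $\Psi$, for each fixed $\Lambda$.

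Let $b_j(X)=\frac1N\sum_{i\ne j}K(x_j-x_i)$. Then $\mathcal AF(\mu_X)=b\cdot\nabla_X[F(\mu_X)]$. Also $F(\mu_X)$ is a linear combination of functions $e_{\mathbf k}(X)=e^{\mathrm i\mathbf k\cdot X}$, and the sum of the absolute values of the coefficients is bounded independently of $N$.

There is an integer $n$, depending only on $F$, such that each $\mathbf k=(k_1,\dots,k_N)$ that occurs has at most $n$ nonzero entries and satisfies $\sum_j|k_j|\le n$. By symmetry we may assume $k_j=0$ for $j>n$. It thus suffices to show that
$$
\langle\Phi,e_{\mathbf k}\Phi\rangle\Big|_0^t-\frac{\mathrm i}N\sum_{i<j}\int_0^t\big\langle\Phi,e_{\mathbf k}\,(k_i-k_j)\cdot K(x_i-x_j)\Phi\big\rangle\,ds\to0, \tag{4.1}
$$
uniformly in such $\mathbf k$ and in $t\le T$. From now on, constants may depend on $n$ and $\Lambda$.

The commutation relations give $\sum_ap_j^a|p_j|^2p_j^a=|p_j|^4+2\ell^4\le3|p_j|^4$. By (3.1),
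$$
\sum_{i,j}\|p_i\otimes p_j\Phi\|^2\le3\|2\varepsilon N\mathcal K\Phi\|^2\le CN^2r^4 .
$$
Symmetry and (3.1) now yield
$$
\|p_j\Phi\|\le Cr,\qquad\|p_i\otimes p_j\Phi\|\le Cr^2\ \ (i\ne j),\qquad\|p_j\otimes p_j\Phi\|\le C\sqrt N\,r^2 . \tag{4.2}
$$
We also have $\langle\Phi,(\mathcal W_++\mathcal I)\Phi\rangle\le CE$.

**Step 2: an exact identity.** We replace positions by the guiding centres $x_j+p_j^\perp$, as is usual in the theory of the quantum Hall effect [10]. Define the unitary magnetic translation
$$
(S\phi)(X)=e^{\mathrm i\mathbf k\cdot X/4}\,\phi\big(X-\tfrac12\ell^2\mathbf k^\perp\big),\qquad\text{that is,}\qquad S=e_{\mathbf k/2}\exp\Big(-\frac{\mathrm i}2\sum_jk_j^\perp\cdot p_j\Big).
$$
Here $\mathbf k^\perp=(k_1^\perp,\dots,k_N^\perp)$. Direct differentiation shows that $S$ commutes with every $p_j$. Its powers are obtained by multiplying $\mathbf k$ by an integer. The second formula therefore gives
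$$
\|(S^m-e_{m\mathbf k/2})\phi\|\le C\sum_{i\le n}\|p_i\phi\|\qquad(m=\pm1,2). \tag{4.3}
$$
Let $\Phi_\pm=(S^{\pm1}-e_{\pm\mathbf k/2})\Phi$. We have $[p_j,e_{\mathbf k}]=\ell^2k_je_{\mathbf k}$ and $\ell^2\le2r^2$. So (4.2) and (4.3) imply
$$
\|\Phi_\pm\|\le Cr,\qquad\|p_j\Phi_\pm\|\le\begin{cases}Cr^2,&j>n,\\ C\sqrt N\,r^2,&j\le n.\end{cases} \tag{4.4}
$$

Put $U=N(\mathcal W+\frac{\kappa\varepsilon}2\mathcal I)$. By (3.1), $\mathcal K\Phi$ and $U\Phi$ lie in $L^2$. Since $S$ commutes with $\mathcal K$,
$$
\frac d{dt}\langle\Phi,S^2\Phi\rangle=\mathrm i\langle S^{-1}\Phi,DS\Phi\rangle,\qquad D=\frac{U(X+\frac12\ell^2\mathbf k^\perp)-U(X-\frac12\ell^2\mathbf k^\perp)}{\ell^2}. \tag{4.5}
$$
For a pair $i<j$, write $q=k_i-k_j$ and $z=x_i-x_j$. Since $q^\perp\cdot\nabla V=q\cdot K$, almost everywhere
$$
D=\frac1N\sum_{i<j}D_{ij}+\kappa\varepsilon\,\mathbf k^\perp\cdot X,\qquad D_{ij}=\int_{-1/2}^{1/2}q\cdot K(z+s\ell^2q^\perp)\,ds .
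$$
The last term of $D$ contributes at most $C\varepsilon(\sqrt E+\ell^2)\le Cr$ to (4.5). By (4.3), also $|\langle\Phi,(S^2-e_{\mathbf k})\Phi\rangle|\le Cr$.

Only pairs with $i\le n$ contribute. There are at most $nN$ *outer* pairs, with $j>n$, and at most $n^2$ *inner* pairs, with $j\le n$.

**Step 3: replacing $S$ by a multiplication operator.** We claim that
$$
\mathrm{Err}:=\frac1N\sum_{i<j}\big|\langle S^{-1}\Phi,D_{ij}S\Phi\rangle-\langle\Phi,e_{\mathbf k}D_{ij}\Phi\rangle\big|\to0 .
$$
By Cauchy–Schwarz, each summand is at most $C(\alpha\beta+\beta^2)$, where
$$
\alpha^2=\sup_{|a|\le n\ell^2}\int\frac{|\Phi|^2}{|z-a|},\qquad\beta^2=\max_\pm\sup_{|a|\le n\ell^2}\int\frac{|\Phi_\pm|^2}{|z-a|}.
$$
Lemma 9(a) with $\eta=\infty$, together with (4.2) and (4.4), gives
$$
\alpha^2\le CG/r,\qquad\beta^2\le CGr\ \text{ (outer pairs)},\qquad\beta^2\le C\sqrt N\,Gr\ \text{ (inner pairs)}. \tag{4.6}
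$$
These bounds alone give only $\mathrm{Err}\le CG$. The small factor comes from the repulsion in case (A) and from the Pauli principle in case (B).

*Case (A).* Take $\eta=\varepsilon^{1/4}$. For small $\varepsilon$ we have $n\ell^2\le\eta$, and $V(z)\ge|\log\varepsilon|/C$ for $|z|<2\eta$. The bound on $\mathcal W_+$ then gives $\|\mathbf 1_{|z|<2\eta}\Phi\|^2\le CE/|\log\varepsilon|$. By Lemma 9(a), for every pair,
$$
\alpha^2\le C\varepsilon^{-1/4}+C\frac Gr\Big(\frac E{|\log\varepsilon|}\Big)^{1/2}.
$$
The factor $1/N$ absorbs the loss in $\beta$ for inner pairs. Therefore
$$
\mathrm{Err}\le C\Big(G\sqrt E\,\varepsilon^{1/4}+\Big(\frac{G^4E}{|\log\varepsilon|}\Big)^{1/2}\Big)^{1/2}+CG\sqrt{\varepsilon E}\to0 .
$$

*Case (B).* By (4.6), the inner pairs contribute at most $CG/\sqrt N$. The functions $\Phi$ and $\Phi_\pm$ are antisymmetric in $x_{n+1},\dots,x_N$. For outer pairs, Lemma 9(b) therefore improves the bounds on both $\alpha^2$ and $\beta^2$ by a factor $\sqrt{\log N/N}$. Hence $\mathrm{Err}\le CG\sqrt{\log N/N}\to0$.

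**Step 4: removing the shift.** It remains to estimate $\langle\Phi,e_{\mathbf k}(D_{ij}-q\cdot K(z))\Phi\rangle$. Write $e_{\mathbf k}=e'\,e^{\mathrm iq\cdot z/2}$, where $e'$ has modulus one and is symmetric in $x_i,x_j$.

The density $|\Phi|^2$ is symmetric, while $D_{ij}$ and $q\cdot K(z)$ are odd in $z$. So we may replace $e^{\mathrm iq\cdot z/2}$ by $\mathrm i\sin(q\cdot z/2)$. The function $m(z)=\sin(q\cdot z/2)\,q\cdot K(z)$ satisfies $|m|\le C$ and $|\nabla m|\le C/|z|$. Since $q\cdot q^\perp=0$,
$$
\big|\sin(q\cdot z/2)\,(D_{ij}-q\cdot K(z))\big|=\Big|\int_{-1/2}^{1/2}\big(m(z+s\ell^2q^\perp)-m(z)\big)\,ds\Big|\le\frac{C\ell^2}{|z|}.
$$
By (4.6), the expectation of the right side is at most $C\ell^2G/r=Cr$.

Integrating (4.5) in time and using Steps 2–4 proves (4.1). ∎

## 5. Proof of Theorem 1

We use the superposition principle of Ambrosio and Trevisan [1, Thm. 7.1], in the following form. Let $c=(c_a)_{a\ge1}$ be a Borel vector field on $[0,T]\times\mathbb R^{\mathbb N}$ with each component bounded. Suppose a weakly continuous curve of probability measures solves the continuity equation for $c$, tested against smooth functions of finitely many coordinates. Then this curve is the family of time marginals of a probability measure on continuous paths, concentrated on solutions of $\gamma_a(t)=\gamma_a(0)+\int_0^tc_a(s,\gamma(s))\,ds$.

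Enumerate as $(\varphi_a)_{a\ge1}$ the rational linear combinations of $\cos(k\cdot x)$ and $\sin(k\cdot x)$ with $k\in\mathbb Q^2$. Every $\varphi\in C_b^2$ is a $C^1_{\rm loc}$ limit of a sequence of such functions whose norms have limsup at most $\|\varphi\|_*$. To see this, cut off at a large radius, periodize, take Fejér means and round the coefficients.

The map $\iota(\mu)=(\mu(\varphi_a))_a$ is thus a continuous injection of $\mathcal P$ into $\mathbb R^{\mathbb N}$. It is therefore a Borel isomorphism onto a Borel set.

**Compactness.** Let $P_t^N$ be the law of $\mu_X$ under $\rho_N(t)$. By Lemma 8, $\langle\mathcal I\rangle_t$ is uniformly bounded, so these laws are tight. Polynomials in the coordinates of $\iota$ form a point-separating algebra of bounded continuous functions, so they determine probability measures on $\mathcal P$.

For such a polynomial $F$, Proposition 10 shows that the functions $t\mapsto\int F\,dP_t^N$ are uniformly $o(1)$-close to an equi-Lipschitz family. Apply a diagonal argument to the monomials. Any subsequence then has a further subsequence, and a weakly continuous curve $P_t$, such that
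$$
P^N_{t_N}\rightharpoonup P_t\qquad\text{whenever }t_N\to t. \tag{5.1}
$$
The assumption on $\rho_{N:2}(0)$ gives $\langle|(\mu_X-\omega_0)(\varphi_a)|^2\rangle_0\to0$ for every $a$. Hence $P_0=\delta_{\omega_0}$.

**The limit vector field.** Put $q_a=Q_{\varphi_a}(\mu_X)$, and consider the joint law of $(t,\mu_X,(q_a)_a)$ under $T^{-1}\rho_N(t,X)\,dt\,dX$. Since $|q_a|\le\|\varphi_a\|_*$, a subsequence of these laws converges to a law $\Xi$. Its $(t,\mu)$-marginal is $T^{-1}dt\,P_t(d\mu)$.

Let $\zeta_\eta(x,y)=(1-|x-y|/\eta)_+$. The inequality
$$
\Big|q_a-\iint(1-\zeta_\eta)H_{\varphi_a}\,d\mu\,d\mu\Big|\le\|\varphi_a\|_*\iint\zeta_\eta\,d\mu\,d\mu
$$
holds before the limit. Both integrands are bounded and continuous, so it defines a closed set and holds $\Xi$-almost surely.

Let $c_a(t,\mu)$ be a bounded Borel version of the conditional mean of $q_a$ given $(t,\mu)$. Letting $\eta\to0$ and taking conditional means gives
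$$
|c_a(t,\mu)-Q_{\varphi_a}(\mu)|\le\|\varphi_a\|_*\,\mu^{\otimes2}(\Delta)\qquad dt\,P_t\text{-a.e.} \tag{5.2}
$$
Passing to the limit in Proposition 10, we obtain for every polynomial $f$
$$
\int f\circ\iota\;d(P_t-P_0)=\int_0^t\!\!\int\sum_a\partial_af(\iota\mu)\,c_a(s,\mu)\,dP_s\,ds .
$$
Each coordinate of $\iota$ is bounded, so this extends to all smooth $f$ of finitely many coordinates.

**Identification.** Transfer $c$ to $\iota(\mathcal P)$, extend it by zero, and apply the superposition principle to $\iota_\#P_t$. By Fubini's theorem and (5.2), almost every path $\gamma$ has the following property. There is a full-measure set $J\subset[0,T]$ containing $0$ such that $\gamma(t)=\iota(\mu_t)$ for $t\in J$, $\mu_0=\omega_0$, and (1.1) holds for all $\varphi_a$ and all $s<t$ in $J$.

By approximation and dominated convergence, (1.1) then holds for all $\varphi\in C_b^2$. In particular $d(\mu_s,\mu_t)\le2|t-s|$ on $J$. Since $d$ is complete, $\mu$ extends to a generalized solution on $[0,T]$.

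Theorem 2 gives $\mu_t=\omega_t$. By continuity, $\gamma(t)=\iota(\omega_t)$ for all $t$, and so $P_t=\delta_{\omega_t}$. The limit does not depend on the subsequence, and (5.1) yields $\sup_{t\le T}\langle d(\mu_X,\omega_t)\rangle_t\to0$.

Finally, $\rho_{N:n}(t)-\langle\mu_X^{\otimes n}\rangle_t$ has total variation $O(n^2/N)$. This gives the convergence of the marginals. ∎

## 6. Proof of Theorem 3

We combine the modulated energy method of [7, 13, 2] with mollification, which Rosenzweig [21] used to reach bounded vorticity for point vortices.

We use the following consequences of Serfaty's estimates [24, Prop. 1.1 and §3], which are also recalled in [2]. There is $C_0=C_0(M)$ such that, for distinct points $X$, probability densities $\nu\le M$ with finite second moment, and $v\in W^{1,\infty}$,
$$
\mathcal F^+(X,\nu):=\mathcal F(X,\nu)+C_0N^{-1/3}\ge0, \tag{6.1}
$$
$$
\Big|\iint_{x\ne y}(v(x)-v(y))\cdot\nabla V(x-y)\,d(\mu_X-\nu)^{\otimes2}\Big|\le C_0\|v\|_{W^{1,\infty}}\,\mathcal F^+(X,\nu). \tag{6.2}
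$$
Moreover, for some $\lambda>0$ and every $\varphi\in C_c^\infty$, one has $|(\mu_X-\nu)(\varphi)|\le C_\varphi(\sqrt{\mathcal F^+}+N^{-\lambda})$. This last estimate reduces the final assertion of Theorem 3 to the bound on $\mathcal E(t)$.

**The functional.** Take $\nu,w,e_\delta,\mathcal L$ from Section 2, and let $f=V*\nu$. Then $w=-\nabla^\perp f$ and $\nabla f=w^\perp$. Since $\operatorname{div}w=0$, the operator
$$
\mathsf A=\frac1N\sum_j\big(f(x_j)+w(x_j)\cdot p_j\big)
$$
is symmetric. Define
$$
Z_\delta=\Big\langle\mathcal K+\frac{\kappa\varepsilon}2\mathcal I+\mathcal F^+(X,\nu_t)\Big\rangle_t+\varepsilon,\qquad
\mathcal G=\langle\mathsf h-\mathsf A\rangle_t+\tfrac12\nu_t(f)+C_0N^{-1/3}+C_1\varepsilon,
$$
where $C_1=1+\sup_t\|u\|_\infty^2$.

Since $\mathcal F(X,\nu)=\mathcal W-\mu_X(f)+\frac12\nu(f)$, we have $\mathcal G=Z_\delta-\langle w(x_1)\cdot p_1\rangle+(C_1-1)\varepsilon$. For any bounded vector field $v$,
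$$
|\langle v(x_1)\cdot p_1\rangle|\le\|v\|_\infty\sqrt{2\varepsilon\langle\mathcal K\rangle}\le\tfrac12\langle\mathcal K\rangle+\varepsilon\|v\|_\infty^2 . \tag{6.3}
$$
Hence $\frac12Z_\delta\le\mathcal G\le CZ_\delta$.

**Its derivative.** With summation over components, the commutation relations give
$$
\frac{\mathrm i}{2\ell^2}\big[|p|^2,f+w\cdot p\big]=\tfrac12(p\cdot\nabla f+\nabla f\cdot p)+w\cdot p^\perp+p^a(\partial_aw^b)p^b+\frac{\mathrm i\ell^2}2(\partial_a\partial_aw)\cdot p .
$$
Take the real part of an expectation. The first two terms cancel, because $w\cdot p^\perp=-\nabla f\cdot p$. The last term drops out, because $\partial_a\partial_aw$ is divergence free.

With $U$ as in Section 4, we also have $\frac{\mathrm i}{\ell^2}[U,w(x_j)\cdot p_j]=-w(x_j)\cdot\nabla_jU$. Symmetrizing the pair sum, we obtain
$$
\begin{aligned}
\frac d{dt}\langle\mathsf A\rangle&=\langle\mu_X(\partial_tf)+Q_f(\mu_X)\rangle+\mathcal R,\\
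\mathcal R&=\langle\partial_tw(x_1)\cdot p_1\rangle+\frac1\varepsilon\operatorname{Re}\big\langle p_1^a\Psi,\partial_aw^b(x_1)\,p_1^b\Psi\big\rangle-\kappa\varepsilon\langle w(x_1)\cdot x_1\rangle .
\end{aligned} \tag{6.4}
$$

To justify (6.4), note that $\mathsf A(t)$ is a $C^1$ family of bounded operators from $D(\mathsf g^{1/2})$ to $L^2$. The commutator identity, averaged over particle labels, holds as a form identity on $C_c^\infty$. It extends to $D(\mathsf g)$ by (3.1). So (6.4) holds for $\mathbf 1(\mathsf g\le\Lambda)\Psi$. Every term of its time-integrated version is continuous in the form norm of $\mathsf g$, and we let $\Lambda\to\infty$.

We have $\partial_tf=-\nabla V*\chi_\delta*(u\omega)$. As for $\nabla w$, this gives $\|\partial_tw\|_\infty\le C|\log\delta|$. By the first inequality in (6.3), $|\mathcal R|\le C|\log\delta|\,Z_\delta$.

Since $w\cdot\nabla f=0$, we have $Q_f(\nu)=0$ and $\mathcal Lf=\nabla V*(\nu w)$. Hence $\partial_tf+\mathcal Lf=-\nabla V*e_\delta$. Now use conservation of $\mathsf h$, the identity $\frac d{dt}\frac12\nu(f)=\nu(\partial_tf)$, and (2.3):
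$$
\mathcal G'=\big\langle(\mu_X-\nu)(\nabla V*e_\delta)-Q_f(\mu_X-\nu)\big\rangle-\mathcal R .
$$

**Conclusion.** The term $Q_f(\mu_X-\nu)$ is $-\frac12$ times the integral in (6.2) with $v=w$. So its expectation is at most $C|\log\delta|\,Z_\delta$ in absolute value. For the other term, write
$$
e_\delta=\iint\chi_\delta(y)\chi_\delta(y')\,\omega(\cdot-y)\big(u(\cdot-y)-u(\cdot-y')\big)\,dy\,dy' .
$$
Hölder's inequality gives $\|e_\delta\|_q\le C\delta\|\omega\|_{2q}\|\nabla u\|_{2q}$. Therefore $\|\nabla V*e_\delta\|_\infty\le C(\|e_\delta\|_1+\|e_\delta\|_4)\le C\delta$.

We have shown that $\mathcal G'\le C|\log\delta|\,\mathcal G+C\delta$. By Grönwall's inequality,
$$
Z_\delta(t)\le C\delta^{-C(t-s)}\big(Z_\delta(s)+\delta\big).
$$
Let $Z=\mathcal E+C_0N^{-1/3}+\varepsilon\ge0$. Since $V*\omega$ is Lipschitz, $|Z-Z_\delta|\le2\|V*(\nu-\omega)\|_\infty\le C\delta$. So $Z$ satisfies the same inequality for every $\delta\le1/2$, and Lemma 7 proves the theorem. ∎

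## 7. Examples and the energy threshold

Fix a normalized $\phi\in C_c^\infty$ supported in the unit ball, and let
$$
\phi_{y,s}(x)=e^{-\mathrm iy^\perp\cdot x/(2\ell^2)}\,s^{-1}\phi\big((x-y)/s\big).
$$
Then $\|p\,\phi_{y,s}\|^2\le C(\ell^4s^{-2}+s^2)$.

**Product states.** Let $\omega_0$ have finite second moment, and let
$$
\Gamma=\Big(\int|\phi_{y,\ell}\rangle\langle\phi_{y,\ell}|\,\omega_0(y)\,dy\Big)^{\otimes N}.
$$
The one-particle density is a mollification of $\omega_0$ at scale $\ell$, and $E\le C(1+\hbar)$. So Theorem 1(A) applies for every fixed $\hbar$. For $\hbar\le1$ we have $\mathcal E(0)=O(\hbar+\ell+\varepsilon+N^{-1})$. Thus Theorem 3 gives convergence as $N^{-1}+\varepsilon+\hbar\to0$ in any manner. The example in [2] requires $\hbar=o(\varepsilon)$.

**Slater determinants.** Let $\omega_0$ have compact support. Since $\omega_0\le M$, we can choose points $y_1,\dots,y_N$ in a fixed ball, at mutual distance at least $cN^{-1/2}$, whose empirical measures converge to $\omega_0$. Take the Slater determinant of the functions $\phi_{y_j,s}$ with $s=\min(\ell,cN^{-1/2}/4)$. Their supports are disjoint, and
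$$
E\le C(1+\hbar+N\hbar^2\varepsilon).
$$
For $\hbar=1$, condition (B) holds whenever $N\log N=o(\varepsilon^{-2})$. Here $E\asymp N\varepsilon$ once $N\varepsilon\ge1$. So Theorem 1 covers states whose energy diverges at any rate $o\big(1/(\varepsilon|\log\varepsilon|)\big)$.

**Failure at $E\asymp1/\varepsilon$.** Take $\kappa=0$ and $\hbar=1$. Conjugate either of the above states by $\exp(\mathrm i\xi\cdot\sum_jx_j/\ell^2)$, with $\xi\ne0$ fixed. The initial position law is unchanged, while $\langle p_1\rangle_0\to\xi$ and $E\asymp1/\varepsilon$. The interaction commutes with $\sum_jp_j$, so
$$
\frac d{dt}\langle x_1\rangle=\frac{\langle p_1\rangle}\varepsilon,\qquad\frac d{dt}\langle p_1\rangle=\frac{\langle p_1\rangle^\perp}\varepsilon .
$$
The centre of mass runs around a circle of radius $|\xi|+o(1)$ with period $2\pi\varepsilon$, whereas the centre of mass of $\omega_t$ is constant. Second moments stay bounded by Lemma 8, so the conclusion of Theorem 1 fails. The energies reached in case (B) are therefore within a logarithmic factor of the largest possible order.

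## References

1. L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014).
2. I. Ben Porat, *Derivation of Euler's equations of perfect fluids from von Neumann's equation with magnetic field*, J. Stat. Phys. 190 (2023); arXiv:2208.01158.
3. I. Ben Porat, *From magnetized Coulombic quantum dynamics to magnetized fluids*, arXiv:2608.18476.
4. I. Ben Porat, G.-Q. G. Chen, D. Yuan, *Supercritical mean-field limit for magnetized Hamiltonian dynamics*, arXiv:2609.00598.
5. I. Ben Porat, M. Iacobelli, A. Rege, *Derivation of Yudovich solutions of incompressible Euler from the Vlasov–Poisson system*, arXiv:2403.14080.
6. K. Bołbotowski, G. Bouchitté, *Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\mathbb R^d)$*, arXiv:2511.00232.
7. Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. PDE 25 (2000).
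8. P. Constantin, W. E, E. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
9. J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991).
10. S. Girvin, A. MacDonald, P. Platzman, *Magneto-roton theory of collective excitations in the fractional quantum Hall effect*, Phys. Rev. B 33 (1986).
11. F. Golse, T. Paul, *Mean-field and classical limit for the N-body quantum dynamics with Coulomb interaction*, Comm. Pure Appl. Math. 75 (2022).
12. F. Golse, L. Saint-Raymond, *The Vlasov–Poisson system with strong magnetic field*, J. Math. Pures Appl. 78 (1999).
13. D. Han-Kwan, M. Iacobelli, *From Newton's second law to Euler's equations of perfect fluids*, Proc. Amer. Math. Soc. 149 (2021).
14. J.-M. Lasry, P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986).
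15. H. Leinfelder, C. Simader, *Schrödinger operators with singular magnetic vector potentials*, Math. Z. 176 (1981).
16. E. Lieb, R. Seiringer, *The Stability of Matter in Quantum Mechanics*, Cambridge University Press, 2010.
17. E. Miot, *On the gyrokinetic limit for the two-dimensional Vlasov–Poisson system*, arXiv:1603.04502.
18. Q. H. Nguyen, S. Serfaty, *Singular mean-field limits via a multiscale mollification metric*, arXiv:2607.10686.
19. D. Périce, N. Rougerie, *Gyrokinetic limit of the 2D Hartree equation in a large magnetic field*, arXiv:2403.19226.
20. F. Poupaud, *Diagonal defect measures, adhesion dynamics and Euler equation*, Methods Appl. Anal. 9 (2002).
21. M. Rosenzweig, *Mean-field convergence of point vortices to the incompressible Euler equation with vorticity in $L^\infty$*, Arch. Ration. Mech. Anal. 243 (2022).
22. L. Saint-Raymond, *Control of large velocities in the two-dimensional gyrokinetic approximation*, J. Math. Pures Appl. 81 (2002).
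23. S. Schochet, *The point-vortex method for periodic weak solutions of the 2-D Euler equations*, Comm. Pure Appl. Math. 49 (1996).
24. S. Serfaty, *Mean field limit for Coulomb-type flows* (appendix with M. Duerinckx), Duke Math. J. 169 (2020).
25. V. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963).
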